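\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\Diffp}{\operatorname{Diff}_\partial}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\ps}{\mathsf{ps}}
\newcommand{\bg}{\mathsf{bg}}
\newcommand{\wat}{\mathsf{wat}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\rr}{\mathfrak{r}}

\title{Theta classes, barbells and graspers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

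\begin{document}

\begin{abstract}
Kosanovi\'c proved that, in any oriented 4-manifold, a theta clasper class of Watanabe is both a barbell diffeomorphism of Budney and Gabai and the parameterised surgery on a sum of two grasper families. We give a short proof that needs neither the Dax invariant nor handle slides in families. We identify the theta class with a barbell whose bar reads a commutator, and evaluate this barbell using configurations of points in the 3-ball.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The last few years have produced several constructions of elements in the mapping class group $\pi_0\Diffp(M)$ of a smooth oriented 4-manifold $M$. Three of them concern us here.

Firstly, Watanabe's clasper surgery \cite{W1,W2} turns an embedded theta graph, whose two loops represent $g_1,g_2\in\pi_1M$, into a \emph{theta class} $\wat(\Theta_{g_1,g_2})$.

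Secondly, Budney and Gabai \cite{BG} associate a \emph{barbell diffeomorphism} to two disjoint framed 2-spheres, the \emph{cuffs}, joined by an arc, the \emph{bar}. If the cuffs are unknotted, with meridians $x$ and $y$, then the barbell is specified by its \emph{bar word} $W\in\pi_1M*\langle x\rangle*\langle y\rangle$, and we write $\bg(W)$ for its mapping class.

Finally, one can push a circle around a loop of embeddings and then surger it out, as in the work of Gay \cite{Gay1}. Surgery on an unknotted sphere in $M$ gives $X=M\#\Sp^1\times\Sp^3$, with a dual circle $c$ whose class $t$ generates the second factor of $\pi_1X=\pi_1M*\langle t\rangle$. Kosanovi\'c \cite{K} studies the composite
\[
\Z[\pi_1X]\xrightarrow{\ \rr\ }\pi_1(\Emb(\nu\Sp^1,X);\nu c)\xrightarrow{\ \ps\ }\pi_0\Diffp(M).
\]
Here the \emph{grasper family} $\rr(h)$ drags a piece of $c$ along $h$ and twirls it around a meridian of $c$. The \emph{parameterised surgery map} $\ps$ is isotopy extension followed by surgery on $c$.

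\subsection{General 4-manifolds}
The purpose of this note is to give a simpler proof of the main theorem of \cite{K}.

\begin{mainthm}[Kosanovi\'c]\label{thm:main}
Let $M$ be a smooth oriented 4-manifold and $g_1,g_2\in\pi_1M$. Then in $\pi_0\Diffp(M)$
\[
\wat(\Theta_{g_1,g_2})
=\ps\circ\rr\big(g_1g_2^{-1}tg_2+(g_1g_2^{-1}tg_2)^{-1}\big)
=\bg(y\,g_1g_2^{-1}xg_2).
\]
\end{mainthm}

The labelling of the graph and the orientation convention for theta classes are discussed in Section~\ref{subsec:theta-def} and Remark~\ref{rem:conventions}. The proof has three steps.
\begin{itemize}
\item (Lemma~\ref{lem:split}) Twirling a curve around the boundary of a 3-ball is a product of elementary twirls, one for each point where the curve meets the ball. An elementary twirl is inverted when its two strands exchange roles.
\item (Proposition~\ref{prop:barbell}) Consequently, each letter $y^{\pm1}$ in a bar word $W$ contributes one term $\pm(h+h^{-1})$ to an expression of $\bg(W)$ through $\ps\circ\rr$. This gives the second equality.
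\item (Theorem~\ref{thm:theta}) The theta class is the barbell on a commutator:
\[
\wat(\Theta_{g_1,g_2})=\bg\big(g_2^{-1}[x,\,g_1yg_1^{-1}]\,g_2\big).
\]
Of the two letters $y^{\pm1}$ in this word, one contributes nothing and the other gives the first equality.
\end{itemize}

\subsection{Earlier work}
The proof in \cite{K} slides the components of Watanabe's family of links over one another until a single moving circle remains. It then compares several self-referential families by computing their Dax invariants. This relies on the theorem that the Dax invariant inverts $\rr$ \cite{KT} and, on the barbell side, on a formula for the Dax homomorphism from \cite{K-Dax}. For $M=\Sp^4$, Gay \cite{Gay2} gave a second proof that the theta class is a parameterised surgery, through a sequence of diagrams with parameterised handle slides. The recent accounts \cite{GH,K-survey} refer to these two proofs, and we know of no other.

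We take the operations in the opposite order: first we convert the motion into barbells, and only then do we cancel surgeries, in a single fibre. At that stage nothing moves, and all we have to follow is the homotopy class of an arc. The external inputs are general position, isotopy extension, the Hurewicz theorem and $\pi_2SO(3)=0$.

Several ideas are borrowed. The closest antecedent of Theorem~\ref{thm:theta} is the outline by Budney and Gabai \cite[Rem.~5.26]{BG}, according to which one vertex of the graph in $\Sp^4$ produces two barbell maps and the other re-embeds a 1-handle. The formula in Proposition~\ref{prop:barbell} is Kosanovi\'c's \cite[\S7.1]{K}, and the term $h+h^{-1}$ goes back to Gabai \cite{Gabai}. Splitting a sphere into meridians is used in \cite{Gay2} and in \cite[\S3.1]{K}, where direct isotopies are also sketched. Lemma~\ref{lem:twirl-barbell} is known, see \cite[\S6.2]{K} and \cite{BG,FGHK}. Taking graphs of loops of configurations is standard, see for example \cite{Budney}. Lemma~\ref{lem:abelian} adapts Gay's use in \cite{Gay2} of the commutativity of the mapping class group of $\Sp^4$. All of these statements are proved below in the form in which we need them.

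\subsection*{Conventions}
Manifolds are smooth and oriented, and 4-manifolds are connected. Paths are composed from left to right, and $[a,b]=aba^{-1}b^{-1}$. We use freely that homotopy implies isotopy for arcs and circles in a 4-manifold. We write $Y_\Lambda$ for the surgery on a framed link $\Lambda\subset Y$; the framing of a 2-sphere is unique up to isotopy. Surgery on a circle creates a \emph{dual} sphere and vice versa, and surgery on the dual restores the original manifold.

Boundaries are oriented with the outward normal first. A curve crosses a 3-ball $B$ \emph{positively} if $B$ followed by the curve orients $Y$. A \emph{meridian} of a curve is the boundary of a small ball that it crosses positively. A \emph{meridian} of a 2-sphere $S$ is the boundary of a normal disk $D$ such that $(S,D)$ orients $Y$. These conventions have two consequences.
\begin{enumerate}
\item[(O1)] The meridian of $\partial B$ crosses $B$ negatively. Indeed, if $n$ is the outward normal of $B$ and $(B,z)$ is positive, then $(n,z)$ orients $D$, so $\partial D$ passes through the point $-n$ in the direction $-z$.
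\item[(O2)] Orient the dual circle of $S$ like the meridian of $S$. Then the meridian of the dual circle is an oriented parallel of $S$, since on $\partial\nu S$ both conventions say that (radial direction, sphere, circle) is positive.
\end{enumerate}

\section{Knotted families from graspers}\label{sec:graspers}

Throughout this section $C$ is a link of circles in a 4-manifold $Y$, with a marked point on each component. Let $E$ be the space of embeddings that agree with $C$ near the marked points, based at $C$. All other chosen points of $C$ are distinct from the marked ones.

\subsection{Simple grasper families}

\begin{defn}\label{def:twirl}
Let $L\subset Y\setminus C$ be a 2-sphere with trivial normal bundle, and let the \emph{bar} $\gamma$ be an arc from a point of $C$ to $L$, otherwise disjoint from both. The \emph{twirl} $\tw(\gamma,L)\in\pi_1E$ pushes a finger of $C$ along $\gamma$, sweeps its tip once over $L$ through arcs with fixed endpoints, and retracts the finger. The sweep is directed so that (time, tangent of the arc) orients $L$.

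If $\gamma$ is a path between two distinct points of $C$, then $\tw(\gamma)$ denotes the twirl along $\gamma$ around a small meridian of $C$ at the endpoint of $\gamma$.
\end{defn}

The twisting of the finger is a path of unit normal vectors to $\gamma$, and it is immaterial because $\pi_1\Sp^2=0$. So $\tw(\gamma,L)$ depends only on $L$ and the homotopy class of $\gamma$ in its complement. Likewise, $\tw(\gamma)$ depends only on the homotopy class of $\gamma$ among paths with distinct endpoints on $C$. An ambient isotopy carries a twirl to the twirl on the transported data.

\begin{defn}\label{def:r}
Let $C=c$ be a single circle with marked point $e$, and $h\in\pi_1(Y,e)$. Choose points $e<p<q$ on $c$ and a path $\gamma$ from $p$ to $q$ such that $c|_{[e,p]}\cdot\gamma\cdot c|_{[e,q]}^{-1}$ represents $h$. The \emph{simple grasper family} is $\rr(h)=\tw(\gamma)$.
\end{defn}

These families can be given disjoint supports, so they commute, and $\rr$ extends to a homomorphism on $\Z[\pi_1Y]$. Moving $c$ along a path in $E$ does not change $h$, so we may compute $\rr(h)$ on any circle obtained in this way.

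\subsection{Twirls from configuration spaces}

A \emph{slab} is a submanifold $P\times[-1,1]\subset Y$, with $P$ a 3-manifold, that meets $C$ in vertical segments $\{p_i\}\times[-1,1]$, $1\le i\le n$. Slabs are easy to find along an arc. A nowhere zero normal field on the arc can be prescribed at both ends, and $P$ is obtained by thickening the arc transversely to this field.

Let $\Conf_n(P)$ be the space of $n$ distinct labelled points in the interior of $P$. Replacing the vertical segments by the graph of a loop $[-1,1]\to\Conf_n(P)$ based at $(p_1,\dots,p_n)$ gives a map $\Omega\Conf_n(P)\to E$, and hence a homomorphism
\[
\Gamma\colon\pi_2\Conf_n(P)\longrightarrow\pi_1E.
\]

\begin{lem}\label{lem:graph}
Suppose that $\gamma\cup L$ lies in $P=P\times\{0\}$, that $\gamma$ starts at $p_1$, and that $C$ points upwards at $p_1$. Then $\tw(\gamma,L)$ is the image under $\Gamma$ of the class in which $p_1$ runs over $L$, with whisker $\gamma$, while the other points stand still.
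\end{lem}

\begin{proof}
Let the finger go out along $\gamma$ below the level $0$ and return above it. At time $s$ the moving arc is then $\theta\mapsto(f_s(\theta),\zeta_s(\theta))$, where $\zeta_s$ is non-decreasing and $f_s$ is a loop in $P\setminus\{p_2,\dots,p_n\}$. The map $(s,\theta)\mapsto f_s(\theta)$ represents $L$ with whisker $\gamma$. Deform $\zeta_s$ linearly to the identity. It becomes strictly increasing at once, so the arcs stay embedded, and we end with the graphs of the $f_s$.
\end{proof}

The next lemma takes the place of all computations of the Dax invariant.

\begin{lem}\label{lem:split}
\leavevmode
\begin{enumerate}
\item For a path $\gamma$ between distinct points of $C$ we have $\tw(\gamma^{-1})=\tw(\gamma)^{-1}$.
\item Let $B\subset Y$ be a 3-ball that meets $C$ transversely in interior points $q_1,\dots,q_n$, with signs $\e_1,\dots,\e_n$. Let $\gamma$ be a bar from $C$ to $\partial B$ that meets $B$ only in its endpoint, and let $\gamma_i$ be $\gamma$ continued inside $B$ to $q_i$. Then the classes $\tw(\gamma_i)$ commute, and
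\[
\tw(\gamma,\partial B)=\prod_{i=1}^n\tw(\gamma_i)^{\e_i}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Thicken $\gamma$ to a slab with $P\cong\D^3$ in which both strands of $C$ point upwards. By Lemma~\ref{lem:graph}, the two twirls come from the classes in which $p_1$ runs over a sphere centred at $p_2$, and $p_2$ runs over a sphere centred at $p_1$. The map $(p_1,p_2)\mapsto(p_1-p_2)/|p_1-p_2|$ is a homotopy equivalence $\Conf_2(\D^3)\to\Sp^2$. It sends these classes to the identity and the antipodal map, which have degrees $1$ and $-1$.

(2) Thicken $B\cup\gamma$ to a slab with $P\cong\D^3$, in which $C$ points upwards at the initial point $p$ of $\gamma$. The space $P\setminus\{q_1,\dots,q_n\}$ is simply connected, so its $\pi_2$ equals its $H_2$. In this group $[\partial B]=\sum_i\e_i[m_i]$, where $m_i\subset P$ is the meridian of $C$ at $q_i$. Now let $p$ run over these spheres, apply $\Gamma$, and use Lemma~\ref{lem:graph}.
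\end{proof}

\subsection{Framed families and parameterised surgery}

Suppose that $C$ is framed, and keep the framing fixed near the marked points. Forgetting the framing is a fibration over $E$ whose fibre is a product of copies of $\Omega SO(3)$. It is injective on $\pi_1$ because $\pi_2SO(3)=0$. Every twirl lifts, since a parallelisation of $P$ frames all graphs in a slab. Thus twirls are canonically loops of framed links, and Lemma~\ref{lem:split} holds for these loops.

Given a loop $f$ of framed links, extend it to an ambient isotopy of $Y$. The final diffeomorphism fixes $\nu C$. Restricting it to $Y\setminus\nu C$ and extending by the identity gives
\[
\delta(f)\in\pi_0\Diffp(Y_C),
\]
the monodromy of the bundle of surgeries along $f$. The map $\delta$ is a homomorphism, up to the order of concatenation, which will play no role. If $Y=M_S$ for an unknotted sphere $S\subset M$ and $C=c$ is the dual circle, then $Y_C=M$ and $\delta$ is the map $\ps$.

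\section{Budney--Gabai's barbell diffeomorphisms}\label{sec:BG}

\subsection{Definition of a barbell}

Take two upward vertical segments $u_1,u_2$ in $\D^3\times[-1,1]$. The \emph{model barbell} is the complement of their tubular neighbourhoods. Its \emph{spine} consists of the meridians $S_1,S_2$ of $u_1,u_2$, called the cuffs, and a straight bar from $S_1$ to $S_2$. Isotopy extension, applied to the twirl of $u_1$ along the bar around $S_2$, gives a diffeomorphism of the model barbell relative to the boundary. Embedding the model in $M$ and extending by the identity defines
\[
\bg(S_1,\gamma,S_2)\in\pi_0\Diffp(M),
\]
where, as usual \cite[\S5]{BG}, we specify the embedding by its spine $S_1\cup\gamma\cup S_2$.

The cuffs are \emph{unknotted} if they are the boundaries of disjoint 3-balls $B_1,B_2$. Join the cuffs to the basepoint by whiskers that miss the balls. Then
\[
\pi_1\big(M\setminus(S_1\cup S_2)\big)=\pi_1M*\langle x\rangle*\langle y\rangle,
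\]
where $x$ and $y$ are the meridians of $S_1$ and $S_2$. The bar, closed up by the whiskers, gives the \emph{bar word} $W$. The balls and whiskers can be shrunk to a standard position near the basepoint. Hence $W$ determines the barbell up to isotopy, and we denote its class by $\bg(W)$.

\subsection{Relation to parameterised surgery and graspers}

\begin{lem}\label{lem:twirl-barbell}
Let $C\subset Y$ be framed, let $\gamma$ be a bar from $p\in C$ to $L$, and let $m$ be a meridian of $C$ at $p$, lying outside $\nu C$. Then
\[
\delta(\tw(\gamma,L))=\bg(m,\gamma,L)\in\pi_0\Diffp(Y_C).
\]
\end{lem}

\begin{proof}
A neighbourhood of $\gamma\cup L$ is a slab $(\D^3\times[-1,1])\setminus\nu u_2$, which meets $\nu C$ in $\nu u_1$ and in which $L=S_2$. The twirl is supported in this slab, so its extension can be chosen to be supported there too. Removing $\nu u_1$ leaves a barbell with spine $m\cup\gamma\cup L$. On it, the final diffeomorphism is the one in the definition of $\bg$.
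\end{proof}

By (O2), every barbell in $M$ arises in this way, with $Y=M_{S_1}$ and $C$ the dual circle. For unknotted cuffs this circle represents $t=x$, and from now on we identify these two letters.

\begin{prop}\label{prop:barbell}
Write a bar word as $W=w_0y^{\e_1}w_1\cdots y^{\e_r}w_r$, with $\e_i=\pm1$ and $w_i\in\pi_1M*\langle x\rangle$. Put
\[
h_i=(w_0\cdots w_r)(w_0\cdots w_{i-1})^{-1}.
\]
Then
\[
\bg(W)=\ps\circ\rr\Big(\sum_{i=1}^r\e_i\,(h_i+h_i^{-1})\Big).
\]
In particular, $\bg(yh)=\ps\circ\rr(h+h^{-1})$ for all $h\in\pi_1M*\langle x\rangle$, and $\bg(W)=\prod_i\bg(yh_i)^{\e_i}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:twirl-barbell} we have $\bg(W)=\ps(\tw(\gamma,\partial B_2))$, where the twirl is performed on $c\subset M_{S_1}$. We let $\gamma$ start just after the marked point of $c$ and cross $B_2$ once for each letter $y^{\e_i}$. By (O1), this crossing has sign $-\e_i$.

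Push the finger of $c$ along $\gamma$ until its tip $p$ has passed all the crossings. The new circle meets $B_2$ in two points for each $i$. The point $q_i^-$ comes before $p$ and has sign $-\e_i$, while $q_i^+$ comes after $p$ and has sign $\e_i$. The rest of the bar meets $B_2$ only in its endpoint, so Lemma~\ref{lem:split}(2) gives
\[
\tw(\gamma,\partial B_2)=\prod_{i=1}^r\tw(\gamma_i^+)^{\e_i}\,\tw(\gamma_i^-)^{-\e_i},
\]
where $\gamma_i^\pm$ runs from $p$ through $B_2$ to $q_i^\pm$.

In $\pi_1M_{S_1}$, the path along the circle from the marked point to $p$ reads $w_0\cdots w_r$, and the path to either of $q_i^\pm$ reads $w_0\cdots w_{i-1}$. As $p<q_i^+$, Definition~\ref{def:r} gives $\tw(\gamma_i^+)=\rr(h_i)$. As $q_i^-<p$, it gives $\tw((\gamma_i^-)^{-1})=\rr(h_i^{-1})$, so $\tw(\gamma_i^-)^{-1}=\rr(h_i^{-1})$ by Lemma~\ref{lem:split}(1). The formula follows.
\end{proof}

Let $W^*$ be the word obtained from $W^{-1}$ by exchanging $x$ and $y$.

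\begin{cor}\label{cor:moves}
For any bar word $W=W(x,y)$ and any $g\in\pi_1M$ the following hold.
\begin{enumerate}
\item $\bg(W^*)=\bg(W)^{-1}$.
\item $\bg(W)=1$ if $W$ does not involve $y$, or does not involve $x$.
\item $\bg(W)=\bg\big(g\cdot W(g^{-1}xg,y)\big)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Surger both cuffs and regard the bar $\gamma$ as a path between the dual circles. By Lemma~\ref{lem:twirl-barbell} the two classes are $\delta(\tw(\gamma^{-1}))$ and $\delta(\tw(\gamma))$, so Lemma~\ref{lem:split}(1) applies.

(2) If $y$ does not occur, the sum in Proposition~\ref{prop:barbell} is empty. If $x$ does not occur, apply this to $W^*$.

(3) Both words describe the same barbell. The second is read after precomposing the whisker of $S_1$ with $g$.
\end{proof}

\section{Watanabe's theta classes}\label{sec:W}

\subsection{Definition of a theta class}\label{subsec:theta-def}

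We use the same definition as \cite[\S5.1]{K}, namely the framed link description of Botvinnik and Watanabe \cite{BW}. Let $\Theta\subset M$ have vertices $v,w$, two edges $e_1,e_2$ from $w$ to $v$, and an edge $e_3$ from $v$ to $w$. We write $\Theta=\Theta_{g_1,g_2}$, where
\[
g_1=e_1^{-1}e_2,\qquad g_2=e_3e_2\qquad\text{in }\pi_1(M,v).
\]
A \emph{Borromean link} in a 4-ball consists of two 2-spheres that bound disjoint 3-balls, and a circle that crosses each ball twice and reads a commutator of the two meridians. In a regular neighbourhood $N$ of $\Theta$ we place the following objects.
\begin{itemize}
\item In the middle of each edge $e_i$, a Hopf link made of a sphere $S^{e_i}$ and a circle $C^{e_i}$.
\item At $v$, a Borromean link with spheres $S^v_1,S^v_2$ and circle $C^v$.
\item At $w$, a Borromean link with spheres $S^w$ and $L$. We do not keep $L$ as a component. Instead, we add a small circle next to it that twirls around $L$. The two circles at $w$, one moving and one stationary, are called $C^w_1,C^w_2$, in either order.
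\end{itemize}
Along each half-edge we then connect-sum a component at the vertex with a small meridian of a component on the edge, using an arc that misses the 3-balls bounded by the spheres. For $i=1,2$ we sum $C^w_i$ with a meridian of $S^{e_i}$, and $S^v_i$ with a meridian of $C^{e_i}$. We sum $C^v$ with a meridian of $S^{e_3}$, and $S^w$ with a meridian of $C^{e_3}$. The components keep their names, and the circles get the $0$-framing, stationary near the marked points.

The result is a loop of links with six spheres, which bound disjoint 3-balls, and six circles, only one of which moves. Surgery gives a bundle over $\Sp^1$ whose fibre $F$ is diffeomorphic to $N$ relative to the boundary, as we will also see below. Its monodromy, extended by the identity to $M$, is the \emph{theta class} $\wat(\Theta_{g_1,g_2})$.

\begin{lem}\label{lem:abelian}
The group $\pi_0\Diffp(N)$ is abelian. Hence any identification $F\cong N$ relative to the boundary may be used to compute the theta class.
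\end{lem}

\begin{proof}
We have $N\cong H\times[0,1]$ for a 3-dimensional handlebody $H$ of genus two. By rescaling the interval, any two classes can be represented in the disjoint halves of $N$, so they commute. Changing the identification conjugates the monodromy by an element of this group.
\end{proof}

\subsection{Relation to barbells}

\begin{lem}\label{lem:cancel}
Let $A$ be a framed circle in a 4-manifold $Z$, and $B$ a 3-ball that meets $A$ transversely in a single interior point. Then there is a diffeomorphism $Z_{A\sqcup\partial B}\cong Z$ that is the identity outside a small neighbourhood of $A\cup B$.
\end{lem}

\begin{proof}
A regular neighbourhood of $A\cup B$ is a tubular neighbourhood of $A$ in which $\partial B$ is a meridian, up to orientation. After surgery on $A$, this sphere is parallel to the dual sphere, so surgery on it restores the neighbourhood.
\end{proof}

\begin{thm}\label{thm:theta}
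Let $K=g_2^{-1}[x,\,g_1yg_1^{-1}]\,g_2$. Then $\wat(\Theta_{g_1,g_2})=\bg(K)^{\pm1}$, with a sign that does not depend on $M$, $g_1$ or $g_2$.
\end{thm}

Reversing the direction of the twirl at $w$ inverts the theta class. We orient the parameter circle, once and for all, so that the sign is $+$.

\begin{proof}
Both classes are extended by the identity from $N$, so we may assume $M=N$. This also shows that the sign is universal. Identify $v$ with $w$ along $e_2$, so that $e_1=g_1^{-1}$ and $e_3=g_2$, and push these loops off the six balls. Name the meridians of the spheres as follows, with whiskers that follow the half-edges from the indicated vertex:
\[
\begin{array}{c|cccccc}
\text{sphere} & S^v_1 & S^v_2 & S^{e_3} & S^{e_2} & S^{e_1} & S^w\\ \hline
\text{meridian} & a_1 & a_2 & b & x & y & d\\
\text{vertex} & v & v & v & w & w & w
\end{array}
\]
Surgery does not depend on how the components are oriented. We orient $S^v_1,S^v_2$ so that the Borromean circle at $v$, starting from its connect-sum band, reads $[a_2,a_1]^{\pm1}$. We then orient $S^{e_2},S^{e_1}$ so that killing the circles $C^{e_2}$, $C^{e_1}$, $C^v$, $C^{e_3}$ imposes, respectively, the relations
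\begin{equation}\label{eq:relations}
a_2=x,\qquad a_1=g_1yg_1^{-1},\qquad b=[a_2,a_1]^{\pm1},\qquad d=g_2^{-1}b^{\pm1}g_2.
\end{equation}
Together they say that $d=K^{\pm1}$. Finally, we orient $C^w_i$ like the meridian of $S^{e_i}$.

\smallskip\noindent\emph{Step 1: the monodromy is a product of two barbells.}
Let $Y$ be $N$ surgered along the six spheres, and let $C\subset Y$ be the link of the six circles, so that $F=Y_C$. The monodromy is the image under $\delta$ of the twirl around $L$. The ball bounded by $L$ meets $C$ in two points of opposite signs, both on the stationary circle at $w$. By Lemma~\ref{lem:split}(2) the twirl is $\tw(\gamma)\tw(\gamma')^{-1}$, for two paths between the circles at $w$. By Lemma~\ref{lem:split}(1) we may assume that both paths run from $C^w_2$ to $C^w_1$, at the cost of inverting the class.

Slide the ends of these paths along the two circles onto the small meridians of $S^{e_2}$ and $S^{e_1}$. The stationary circle reads a commutator of $d^{\pm1}$ with the meridian of $L$, which is trivial in $Y$. So the initial segments of this word up to the two crossings reduce to $1$ and $d^{\pm1}$, in some order. Hence one of the paths now reads $1$, and the other reads $d^{\pm1}$.

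For the same reason the commutator itself is trivial, so each $C^w_i$ contracts onto the meridian of $S^{e_i}$. The contraction takes place in a 4-ball of $N$, so it respects the $0$-framing. Thus $C^w_i$ is isotopic in $Y$, as a framed circle, to the dual circle of $S^{e_i}$, and surgery on it undoes the surgery on $S^{e_i}$. This identifies $F$ with $N_\Lambda$, where $\Lambda$ consists of the other eight components.

By Lemma~\ref{lem:twirl-barbell} and (O2), the monodromy is, up to inversion, the quotient of two barbell diffeomorphisms of $N_\Lambda$. Both have cuffs $S^{e_2}$ and $S^{e_1}$, and their bars read $d^{\pm1}$ and $1$.

\smallskip\noindent\emph{Step 2: cancelling the other components.}
Consider the pairs
\[
(S^w,C^{e_3}),\qquad (S^{e_3},C^v),\qquad (S^v_1,C^{e_1}),\qquad (S^v_2,C^{e_2}).
\]
In each pair, the ball bounded by the sphere meets the circle once. It misses the cuffs and all components of the later pairs. Applying Lemma~\ref{lem:cancel} four times, in this order, gives a diffeomorphism $\varphi\colon N_\Lambda\to N$ that is the identity outside a small neighbourhood of these four balls and four circles. In particular, $\varphi$ fixes the cuffs, their whiskers, and loops representing $g_1,g_2,x,y$.

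\smallskip\noindent\emph{Step 3: reading the bar.}
The relations \eqref{eq:relations} hold in the fundamental group of the complement of the cuffs in $N_\Lambda$, because the four circles have been surgered. So $d=K^{\pm1}$ there. As $K$ is a word in $g_1,g_2,x,y$, it follows that $\varphi$ takes our two barbells to barbells in $N$ with unknotted cuffs and bar words $K^{\pm1}$ and $1$. By Lemma~\ref{lem:abelian} we may use $\varphi$ to compute the theta class, and $\bg(1)=1$ by Corollary~\ref{cor:moves}(2). Therefore
\[
\wat(\Theta_{g_1,g_2})=\bg(K^{\pm1})^{\pm1}.
\]
It remains to compare $K$ and $K^{-1}$. We have
\begin{align*}
K&=g_2^{-1}xg_1\cdot y\cdot g_1^{-1}x^{-1}g_1\cdot y^{-1}\cdot g_1^{-1}g_2,\\
K^{-1}&=g_2^{-1}g_1\cdot y\cdot g_1^{-1}xg_1\cdot y^{-1}\cdot g_1^{-1}x^{-1}g_2.
\end{align*}
Both words become trivial on erasing $y$, so Proposition~\ref{prop:barbell} gives
\begin{equation}\label{eq:K}
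\bg(K)=\bg(y\,g_1^{-1}x^{-1}g_2)\;\bg(y\,g_1^{-1}g_2)^{-1}=\bg(K^{-1})^{-1}.
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second equality is Proposition~\ref{prop:barbell} for the word $yh$ with $h=g_1g_2^{-1}xg_2$. For the first, the factor $\bg(y\,g_1^{-1}g_2)$ in \eqref{eq:K} is trivial by Corollary~\ref{cor:moves}(2), since its word does not involve $x$. Hence
\begin{align*}
\wat(\Theta_{g_1,g_2})
&=\bg(y\,g_1^{-1}x^{-1}g_2) &&\text{by Theorem~\ref{thm:theta} and \eqref{eq:K},}\\
&=\bg(y^{-1}g_1^{-1}x^{-1}g_2)^{-1} &&\text{by Proposition~\ref{prop:barbell},}\\
&=\bg(g_2^{-1}y\,g_1x) &&\text{by Corollary~\ref{cor:moves}(1),}\\
&=\bg(y\,g_1g_2^{-1}xg_2) &&\text{by Corollary~\ref{cor:moves}(3) with $g=g_2$.}\qedhere
\end{align*}
\end{proof}

\begin{rem}\label{rem:conventions}
The written definition of the Borromean family in \cite{K} does not specify the direction of the twirl, and we have fixed it by the normalisation after Theorem~\ref{thm:theta}. The proof covers every choice of orientations and of the moving circle, and shows that these choices change the theta class at most by a universal inversion. Our labelling of the loops is the one for which the theorem is stated in \cite{K}. The figure in \cite[\S5.1]{K} gives the name $g_2$ to the inverse loop $e_2^{-1}e_3^{-1}$, and the computation in \cite[\S5.2]{K} accordingly ends with $g_1g_2tg_2^{-1}$.
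\end{rem}

\end{document}
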